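# Magnetic fluctuations in the classical XY model: the exponential tail as a buckling instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetisation of a finite two-dimensional XY model has, at low temperature, a universal distribution with an exponential tail below the mean. We determine the exponential order of this tail all the way to zero magnetisation. It is the bending energy of Euler's elastica, given by complete elliptic integrals, and the known exponential is its tangent at the buckling threshold. The main step is a sharp inequality on the torus, which shows that the cheapest configurations of given magnetisation depend on one coordinate only. For the harmonic model the result holds with no relation between temperature $T$ and size $L$. For the full cosine interaction, with $T\ln L\to0$, we prove both the universal central law and the complete lower tail. Here the rate function has a cusp at about 41% of the mean, below which the spins wind around the sample and the harmonic approximation fails however low the temperature.

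## I. INTRODUCTION

### A. Motivation and Earlier Work

A few soft modes can prevent a global quantity from obeying the central limit theorem. The standard example is the magnetisation $m$ of the two-dimensional XY model. Building on [2,3], Bramwell *et al.* [1] calculated its distribution in the spin wave approximation, now called the BHP law. They found the asymptote

$$\Pi(\vartheta)\propto|\vartheta|\exp\big(4\pi^2\sqrt{g_2/2}\;\vartheta\big),\qquad \vartheta=\frac{m-\langle m\rangle}{\sigma}\to-\infty, \tag{1}$$

where $\sigma$ is the standard deviation and $g_2$ is defined below.

It was later found that the distribution depends on temperature, through graphs neglected in [1], and is of BHP form only as $T\to0$ [4]. At fixed temperature the harmonic spin field converges to imaginary multiplicative chaos [5], whose tail at large modulus is studied in [6]. For the cosine interaction, Newman and Wu [7] proved Gaussian fluctuations of the angle gradients when $T$ vanishes fast enough with $L$. Recent preprints obtain, at fixed low temperature, the limit of the spin field with Dirichlet boundary conditions [8] and the two-point asymptotics of the Villain model [9].

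These works do not determine the probability that $m$ falls to a given fraction of its mean, an event at $|\vartheta|\sim1/T$. The closest study is that of Endrődi, Kovács and Markó [10]. In constrained simulations of the three-dimensional O(2) model they saw one-dimensional waves of winding number zero or one, separated by a sharp transition, and described them by a sinusoidal ansatz. In one dimension the problem is that of a stiff polymer, where the role of Euler buckling is well known [11]. Here we solve the two-dimensional problem with no ansatz.

### B. The Models and the Order Parameter

Place a periodic lattice of $N=L^2$ sites in the unit torus $\mathbb T^2$. Write $\tau=k_BT/J$, and let $\nabla_e\theta$ be the difference across a bond $e$.

The *full model* has weight $\exp[\tau^{-1}\sum_e\cos\nabla_e\theta]$. The *harmonic model* has weight $\exp[-(2\tau)^{-1}\sum_e(\nabla_e\theta)^2]$, with $\theta$ real and of zero spatial mean. We consider two limits:

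- **(H)** the harmonic model, with $\tau\to0$ and $L\to\infty$ in any manner;
- **(XY)** the full model, with $L$ even, $L\to\infty$ and $\tau\ln L\to0$.

For integer vectors $q$ in $(-L/2,L/2]^2$ set

$$\hat f_q=\frac1N\sum_r f_r\,e^{-2\pi iq\cdot r},\qquad \mu_q=L^2\Big(4-2\cos\frac{2\pi q_1}{L}-2\cos\frac{2\pi q_2}{L}\Big).$$

Then $\sum_e|\nabla_ef|^2=\sum_q\mu_q|\hat f_q|^2$, $\mu_q\ge16|q|^2$ and $\mu_q\to4\pi^2|q|^2$. The constants $g_n=\sum_{q\ne0}\mu_q^{-n}$ satisfy $g_1\le C\ln L$ and $g_2\le C$. Throughout, $c$ and $C$ are absolute constants and $\|F\|_p=\langle|F|^p\rangle^{1/p}$.

The spins are $s_r=e^{i\theta_r}$ and the order parameter is $m=|\hat s_0|$. Let $h$ be the harmonic field at $\tau=1$, and put

$$Y_L=-\tfrac12\sum_{q\ne0}\big(|\hat h_q|^2-\mu_q^{-1}\big).$$

The BHP law is the limit law of $Y_L/\sqrt{g_2/2}$.

### C. Results

Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $k'^2=1-k^2$. Define two functions of $\rho$ parametrically:

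$$\rho=\frac{2E}{K}-1,\qquad I_0(\rho)=32K(E-k'^2K),\qquad 0\le k\le k_0, \tag{2}$$

$$\rho=\frac{2}{k^2}\Big(1-\frac EK\Big)-1,\qquad I_1(\rho)=8KE,\qquad 0\le k<1. \tag{3}$$

Here $k_0$ solves $K=2E$, and (3) is read as a limit at $k=0$. As $\rho$ goes from 0 to 1, $I_0$ decreases to zero and $I_1$ increases from $2\pi^2$ to infinity. They cross once, at $\rho_c\approx0.41$ (see the Appendix).

**Theorem 1.** *In each of the limits (H) and (XY) the following hold.*

*(a) The variable $(m-\langle m\rangle)/\sigma$ converges to the BHP law, with all moments, and $\sigma\sim\sqrt{g_2/2}\,\tau\langle m\rangle$.*

*(b) If $\zeta\to0$ and $\zeta/\tau\to\infty$, then $\ln\mathbb P\big(m\le(1-\zeta)\langle m\rangle\big)\sim-4\pi^2\zeta/\tau$.*

*(c) For every Borel set $B$,*

$$-\inf_{B^\circ}I\le\liminf\tau\ln\mathbb P\Big(\frac m{\langle m\rangle}\in B\Big)\le\limsup\tau\ln\mathbb P\Big(\frac m{\langle m\rangle}\in B\Big)\le-\inf_{\bar B}I .$$

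*Here $I=\infty$ outside $[0,1]$, while on $[0,1]$*

$$I=I_0\ \text{ in (H)},\qquad I=\min(I_0,I_1)\ \text{ in (XY)}.$$

For the harmonic model, (a) is the result of [1] as corrected in [4]. The rest of the theorem goes beyond it, and the central result is (c). Since

$$I_0(\rho)=4\pi^2(1-\rho)+\pi^2(1-\rho)^2+\dots,\qquad I_0(\rho)>4\pi^2(1-\rho)\ \text{ for }\rho<1, \tag{4}$$

the exponent in (1) is correct for $1\ll|\vartheta|\ll1/\tau$ and fails at $|\vartheta|\sim1/\tau$.

The explicit form of $I$ comes from an inequality. Write $\mathcal E(\phi)=\frac12\int_{\mathbb T^2}|\nabla\phi|^2$, with coordinates $r=(x,y)$.

**Theorem 2.** *Let $\phi-2\pi n\cdot r\in H^1(\mathbb T^2;\mathbb R)$ with $n\in\mathbb Z^2$, and let $\rho=|\int e^{i\phi}|<1$. Then*

$$\mathcal E(\phi)\ge I_0(\rho)\ \text{ if } n=0,\qquad \mathcal E(\phi)\ge I_1(\rho)\ \text{ if } n\ne0 .$$

*Up to an added constant and isometries of the torus, equality holds exactly for*

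$$\Phi_0(x)=2\arcsin[k\,\mathrm{sn}(4Kx)]\qquad\text{and}\qquad\Phi_1(x)=\pi+2\,\mathrm{am}(2Kx)$$

*respectively, with $k$ given by (2) or (3).*

### D. Organisation of the Paper

Section II proves Theorem 2. Sections III and IV prove Theorem 1 for the harmonic and full models. Section V gives the physical interpretation and the limits of the results. The elliptic formulae are collected in the Appendix.

## II. CONFIGURATIONS OF LEAST ENERGY AT FIXED MAGNETISATION

We take $n=0$ in subsections A to C. The difficulty is to exclude minimisers that depend on both coordinates. We use a Jacobi field from the hierarchy of Pinkall and Sterling [12] to force a separation of variables, of the kind known from work of Lamb and Abresch [13]. We then show that the separated solution is unstable. Stability and integrability have been combined in a similar spirit for constant mean curvature tori [14].

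### A. Reduction to a Monotone Solution

Fix $\rho<1$. The profile $\Phi_0$ satisfies the constraint $|\int e^{i\phi}|=\rho$, and by Rellich's theorem $\mathcal E$ attains its minimum under this constraint.

Replace a minimiser by its symmetric decreasing rearrangement on each circle $y=$ const. This preserves $\int e^{i\phi}$. It does not increase $\int\phi_x^2$, by the Pólya–Szegő inequality on the circle [15]. Nor does it increase $\int\phi_y^2$, because rearrangement contracts $L^2$ distances.

Now rearrange in $y$. Rearrangement preserves order, so the symmetry and monotonicity in $x$ survive. We obtain a minimiser $\phi$ that is even in each variable and non-increasing in each on $[0,\frac12]$.

The map $\phi\mapsto\int e^{i\phi}\in\mathbb C$ has a surjective derivative at $\phi$. Otherwise $\sin(\phi-\gamma)$ would vanish identically for some $\gamma$, and $\phi$ would be constant. Lagrange's rule therefore gives, after a constant is added to $\phi$,

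$$-\Delta\phi=\lambda\sin\phi,\qquad\lambda>0, \tag{5}$$

and $\phi$ is smooth. With $\mathcal L=-\Delta-\lambda\cos\phi$, the second-order condition is

$$\int\psi\,\mathcal L\psi\ge0\quad\text{whenever}\quad\int\psi\,e^{i\phi}=0. \tag{6}$$

Modica's theorem [16] says that if $F\ge0$ is $C^2$, a bounded entire $C^3$ solution of $\Delta u=F'(u)$ is constant as soon as $F(u)$ vanishes at one point. Taking $F=\lambda(1+\cos u)$, we may assume $|\phi|<\pi$. Since $\int\sin\phi=0$, the function $\phi$ changes sign. It therefore has a zero in $\Omega=(0,\frac12)^2$.

### B. Separation of the Variables

Suppose that $\phi$ depends on both variables. Since $\mathcal L\phi_x=0$, the strong maximum principle gives $\phi_x<0$ on the strip $0<x<\frac12$. Thus $\phi_x$ is the Dirichlet ground state of $\mathcal L$ on that strip, and the ground state is simple. Hence *every periodic solution of $\mathcal L\chi=0$ that is odd in $x$ is a multiple of $\phi_x$.* The same holds with $y$ in place of $x$.

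Put $z=x+iy$ and $\ell=\lambda/4$, so that $\phi_{z\bar z}=-\ell\sin\phi$. For $\chi=\phi_{zzz}+\frac12\phi_z^3$, differentiation gives

$$\chi_{\bar z}=-\ell\big(\cos\phi\;\phi_{zz}+\tfrac12\sin\phi\;\phi_z^2\big),\qquad\chi_{z\bar z}=-\ell\cos\phi\;\chi .$$

So $\mathcal L\chi=0$. The real part of $\chi$ is odd in $x$ and its imaginary part is odd in $y$. It follows that

$$\phi_{zzz}+\tfrac12\phi_z^3=\alpha\phi_z+\beta\phi_{\bar z} \tag{7}$$

with real constants $\alpha,\beta$. Applying $\partial_{\bar z}$,

$$-\ell\big(\cos\phi\;\phi_{zz}+\tfrac12\sin\phi\;\phi_z^2\big)=-\alpha\ell\sin\phi+\beta\phi_{\bar z\bar z}. \tag{8}$$

Apply $\partial_{\bar z}$ once more, and remove $\phi_{\bar z\bar z\bar z}$ with the conjugate of (7). The result is

$$(\ell^2-\beta^2)\,\phi_z=\Gamma\,\phi_{\bar z},\qquad 
\Gamma=\ell\big(\tfrac12\cos\phi\;\phi_z^2-\sin\phi\;\phi_{zz}-\alpha\cos\phi\big)+\alpha\beta-\tfrac12\beta\phi_{\bar z}^2 .$$

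On the open side $y=0$ of $\Omega$ we have $\phi_z=\phi_{\bar z}\ne0$, so $\Gamma=\ell^2-\beta^2$ there. On the open side $x=0$ we have $\phi_z=-\phi_{\bar z}\neq0$, so $\Gamma=\beta^2-\ell^2$. Continuity of $\Gamma$ at the corner forces $\beta=\pm\ell$.

The imaginary part of (8) reads

$$(\cos\phi-\beta/\ell)\,\phi_{xy}+\tfrac12\sin\phi\;\phi_x\phi_y=0. \tag{9}$$

Suppose $\beta=\ell$. Then $2\sin(\phi/2)\,\phi_{xy}=\cos(\phi/2)\,\phi_x\phi_y$ wherever $\phi\ne0$. These points are dense in $\Omega$, so the relation holds throughout $\Omega$. At a zero of $\phi$ it contradicts $\phi_x\phi_y>0$.

Hence $\beta=-\ell$. Define $v$ by $\tanh v=\sin(\phi/2)$. Equations (9) and (5) become

$$v_{xy}=0,\qquad\Delta v=\tanh v\,\big(|\nabla v|^2-\lambda\big). \tag{10}$$

So $v=a(x)+b(y)$, where $a$ and $b$ are even, periodic, and have negative derivative on $(0,\frac12)$.

### C. Instability of the Two-Dimensional Solution

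On $\Omega$ we may use $a$ and $b$ as coordinates. Write $a'^2=A(a)$, $b'^2=B(b)$ and $S=A+B-\lambda$. Equation (10) says that

$$(\partial_a+\partial_b)S=2\tanh(a+b)\,S,$$

so $S=\cosh(a+b)\,H(a-b)$ for some function $H$. The identity $\partial_a\partial_bS=0$ then gives $H''=H$. Hence

$$S=-\tfrac12\big[\kappa_+(e^{2a}+e^{-2b})+\kappa_-(e^{-2a}+e^{2b})\big]$$

with constants $\kappa_\pm$.

The function $A$ vanishes at both ends of the range of $a$ and is positive between them. It is therefore neither monotone nor convex, which forces $\kappa_\pm>0$. Moving a constant from $a$ to $b$, we arrange that $\kappa_+=\kappa_-=\kappa$. Then, with amplitudes $a_0,b_0>0$,

$$a'^2=2\kappa(\sinh^2a_0-\sinh^2a),\qquad b'^2=2\kappa(\sinh^2b_0-\sinh^2b).$$

The substitution $\sinh a=\sinh a_0\sin t$ shows that the half period of $a$ is

$$\int_{-\pi/2}^{\pi/2}\big[2\kappa(1+\sinh^2a_0\sin^2t)\big]^{-1/2}dt,$$

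which is strictly decreasing in $a_0$. Both half periods equal $\frac12$, so $a_0=b_0$. Thus $a$ and $b$ are the same function, and $\phi$ is symmetric under $x\leftrightarrow y$.

Put $d=a(x)-a(y)$. Using $a''=-\kappa\sinh2a$, we have

$$|\nabla d|^2=|\nabla v|^2=\lambda-2\kappa\cosh v\cosh d,$$

$$\Delta d=-2\kappa\cosh v\sinh d,\qquad\nabla v\cdot\nabla d=-2\kappa\sinh v\sinh d .$$

For any smooth $f$, (10) gives

$$\cosh v\;\mathcal L\Big(\frac f{\cosh v}\Big)=-\Delta f+2\tanh v\,\nabla v\cdot\nabla f+\frac{|\nabla v|^2-\lambda}{\cosh^2v}\,f .$$

Take $f=\sinh d$ and $\psi=f/\cosh v$. Substitution yields

$$\mathcal L\psi=\Big(2\kappa\frac{\cosh d}{\cosh v}-\lambda\Big)\psi,\qquad\text{so}\qquad\int\psi\,\mathcal L\psi\le-\int|\nabla v|^2\psi^2<0 .$$

But $\psi$ is antisymmetric under $x\leftrightarrow y$, so $\int\psi e^{i\phi}=0$. This contradicts (6). The rearranged minimiser therefore depends on one variable only.

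The rearrangements did not increase $\int\phi_x^2$ or $\int\phi_y^2$, and they conserved the sum. Each was thus conserved separately, and the original minimiser also depends on one variable.

By (5) and $|\phi|<\pi$, this minimiser is an oscillating pendulum. Up to translation it equals $2\arcsin[k\,\mathrm{sn}(4jKx)]$ for some $0<k<1$ and integer $j\ge1$. Its magnetisation is $|2E/K-1|$ and its energy is $32j^2K(E-k'^2K)$. This energy increases with $k$, while $2E/K-1$ decreases. The minimum therefore has $j=1$ and $k\le k_0$, which proves the case $n=0$.

### D. Winding Configurations

Suppose $n_1\ne0$, and add a constant to $\phi$ so that $\int\cos\phi=\rho$. Take $k$ from (3) and let $U(t)=4K^2(2-k^2-k^2\cos t)>0$, so that $\frac12\Phi_1'^2=U(\Phi_1)$. On almost every horizontal line,

$$\int_0^1\big[\tfrac12\phi_x^2+U(\phi)\big]dx\ge\int_0^1\sqrt{2U(\phi)}\,|\phi_x|\,dx\ge\int_0^{2\pi}\sqrt{2U(t)}\,dt . \tag{11}$$

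Both inequalities are equalities for $\Phi_1$. Integrate over $y$ and note that $\int U(\phi)=\int U(\Phi_1)$. This gives $\mathcal E(\phi)\ge\mathcal E(\Phi_1)=I_1(\rho)$.

Equality requires $\phi_y=0$, $|n_1|=1$, and $\phi_x=\pm\sqrt{2U(\phi)}$ with a fixed sign. This identifies $\Phi_1$ and completes the proof of Theorem 2. ∎

## III. DISTRIBUTION OF THE ORDER PARAMETER IN THE HARMONIC MODEL

### A. Moment Bounds

Here $\theta=\sqrt\tau\,h$. Put $\bar m=e^{-\tau g_1/2}$ and $Z(\tau)=\hat s_0/\bar m$. In Wick powers,

$$Z(\tau)=\sum_{n\ge0}\frac{(i\sqrt\tau)^n}{n!}\,\frac1N\sum_r:\!h_r^n\!:\;=1+\tau Y_L+Z_{\ge3}(\tau). \tag{12}$$

The term $n=1$ vanishes because $\hat h_0=0$. Let $Z_R$ be the analogue of $Z$ built from the modes $0<|q|\le R$. It is the conditional expectation of $Z$ given those modes. Let $G$ and $G_R$ be the covariances of the full and truncated fields.

For $n\ge2$, the Hausdorff–Young inequality gives

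$$\Big(\frac1N\sum_r|G(r)|^n\Big)^{1/n}\le\Big(\sum_{q\ne0}\mu_q^{-n/(n-1)}\Big)^{(n-1)/n}\le Cn,$$

and likewise for $G_R$. So there is an absolute $t_0>0$ for which the spatial averages of $e^{2t_0|G|}$ and $e^{2t_0|G_R|}$ are bounded. For $t\le t_0$ it follows that

$$\|Z_{\ge3}(t)\|_2^2=\sum_{n\ge3}\frac{t^n}{n!}\frac1N\sum_rG(r)^n\le Ct^3,$$

$$\|Z(t)-Z_R(t)\|_2^2=\frac1N\sum_r\big(e^{tG(r)}-e^{tG_R(r)}\big)\le C\Big(\sum_{|q|>R}\mu_q^{-2}\Big)^{1/2}\le\frac CR .$$

The second line uses $|e^u-e^{u'}|\le|u-u'|(e^u+e^{u'})$ and the Cauchy–Schwarz inequality.

Nelson's inequality [17] states that if $F_n$ is the $n$th Wick component of $F$, then $\|\sum_n(p-1)^{-n/2}F_n\|_p\le\|F\|_2$ for $p\ge2$. In (12) this damping simply divides the temperature by $p-1$. Hence, uniformly in $L$ and for $(p-1)\tau\le t_0$,

$$\|Z_{\ge3}(\tau)\|_p\le C(p\tau)^{3/2},\qquad\|Z(\tau)-Z_R(\tau)\|_p\le CR^{-1/2}. \tag{13}$$

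### B. The Central Region and the Exponential Tail

The following lemma serves for both models.

**Lemma.** *Suppose that $m/\bar m=1+\tau Y_L+\xi$ for a deterministic $\bar m>0$, and that $\|\xi\|_p=o(p\tau)$ whenever $p\ge2$ and $p\tau\to0$. Then parts (a) and (b) of Theorem 1 hold.*

*Proof.* We have

$$\ln\langle e^{-tY_L}\rangle=-\tfrac12\sum_{q\ne0}\big[\ln(1-t/\mu_q)+t/\mu_q\big].$$

For each $t<4\pi^2$ this converges to a finite limit as $L\to\infty$. So $Y_L$ converges with all moments, and $\|Y_L\|_p\le Cp$. Taking $p$ fixed gives (a), together with $\langle m\rangle/\bar m=1+o(\tau)$.

The same formula gives $\ln\mathbb P(Y_L\le-u)\le-(4\pi^2-o(1))u$ as $u\to\infty$. The reverse bound holds too. Indeed, the modes $\pm(1,0)$ contribute to $-Y_L$ a centred exponential variable whose rate tends to $4\pi^2$, and the independent remainder has bounded variance.

Finally, Markov's inequality with $p=\zeta/\tau$ gives $\mathbb P(|\xi|>\delta\zeta)\le(o(1)/\delta)^{\zeta/\tau}$ for each $\delta>0$. This is negligible against $e^{-A\zeta/\tau}$ for every $A$, and (b) follows. ∎

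In the harmonic model $m/\bar m=|Z|$. By (12),

$$\big||Z|-1-\tau Y_L\big|\le|Z_{\ge3}|+\tau^2Y_L^2 .$$

By (13), the lemma applies with $\|\xi\|_p\le C(p\tau)^{3/2}$.

### C. Large Deviations

We use the standard method of exponentially good approximations. Take $p=1+t_0/\tau$ in (13). For each $\delta>0$,

$$\limsup\tau\ln\mathbb P(|Z-Z_R|>\delta)\le-t_0\ln(\delta\sqrt R/C), \tag{14}$$

and the right side tends to $-\infty$ as $R\to\infty$.

For fixed $R$, the modes $\hat\theta_q$ with $0<|q|\le R$ form a finite Gaussian vector. They obey a large deviation principle with speed $1/\tau$ and rate $\mathcal E(\phi)$, where $\phi$ is the corresponding trigonometric polynomial. As a function of these modes, $Z_R$ converges locally uniformly to $\int e^{i\phi}$. Also $|Z_R|\le1+o(1)$.

Let $B$ be closed, with closed $\delta$-neighbourhood $B^\delta$. Theorem 2 gives

$$\limsup\tau\ln\mathbb P(|Z_R|\in B^\delta)\le-\inf_{B^\delta}I_0 .$$

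Combine this with (14), and let $R\to\infty$ and then $\delta\to0$. This is the upper bound.

For the lower bound, fix $\rho\in[0,1]$ and $\delta>0$, and approximate $\Phi_0$ in $H^1$ by a trigonometric polynomial. For all large $R$,

$$\liminf\tau\ln\mathbb P\big(\big||Z_R|-\rho\big|<\delta\big)\ge-I_0(\rho)-\delta .$$

By (14) the same bound holds for $|Z|$, with window $2\delta$. Since $\langle m\rangle/\bar m\to1$, this proves (c) in the limit (H).

## IV. DISTRIBUTION OF THE ORDER PARAMETER IN THE FULL MODEL

### A. Large Deviations

For even $L$, Gaussian domination [18] states that for all complex $z_q$,

$$\Big\langle\exp\Big(\mathrm{Re}\sum_{q\ne0}\bar z_q\hat s_q\Big)\Big\rangle\le\exp\Big(\frac\tau2\sum_{q\ne0}\frac{|z_q|^2}{\mu_q}\Big). \tag{15}$$

In particular $\langle1-m^2\rangle=\sum_{q\ne0}\langle|\hat s_q|^2\rangle\le2\tau g_1\to0$. So $\langle m\rangle\to1$, and it suffices to prove (c) for $m$ itself.

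*Upper bound.* For $A>0$ let $\mathcal E_A(s)=\frac12\sum_q\min(\mu_q,A)|\hat s_q|^2$. Average (15) over independent Gaussian $z_q$ whose real and imaginary parts have variance $(1-\delta)\min(\mu_q,A)/\tau$. This gives

$$\big\langle e^{(1-\delta)\mathcal E_A/\tau}\big\rangle\le\prod_{q\ne0}\big[1-(1-\delta)\min(1,A/\mu_q)\big]^{-1}\le e^{Ag_1/\delta}=e^{o(1/\tau)} .$$

Therefore, for fixed $A$ and $b$,

$$\limsup\tau\ln\mathbb P(\mathcal E_A>b)\le-b. \tag{16}$$

Identify $s$ with the function $\sum_q\hat s_qe^{2\pi iq\cdot r}$. Let $\mathcal F$ be closed in $L^2(\mathbb T^2;\mathbb C)$, and take

$$b<\inf\Big\{\tfrac12\int|\nabla u|^2:\ u\in\mathcal F\cap H^1,\ |u|=1\Big\}.$$

We claim that, for some $A$ and all large $L$, $s\in\mathcal F$ implies $\mathcal E_A(s)>b$.

If not, there are configurations in $\mathcal F$ with $\mathcal E_{A_j}\le b$, on lattices of side $L_j\to\infty$, with $A_j\to\infty$. They satisfy

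$$\sum_{|q|>R}|\hat s_q|^2\le\frac{2b}{\min(16R^2,A_j)} .$$

A subsequence thus converges in $L^2$ to some $u\in\mathcal F$. By Fatou's lemma, $\frac12\int|\nabla u|^2\le b$.

The truncations to $|q|\le R$ converge uniformly to the truncation $u_R$ of $u$. The spins have unit length, so the last display gives $\int(|u_R|-1)^2\le b/(8R^2)$. Hence $|u|=1$. This contradicts the choice of $b$ and proves the claim.

By (16), $\limsup\tau\ln\mathbb P(s\in\mathcal F)\le-b$. Every $H^1$ map into the circle has an $H^1$ lifting on simply connected domains [19]. It is therefore of the form $e^{i\phi}$, with $\phi$ as in Theorem 2. Taking $\mathcal F=\{u:|\int u|\in B\}$ for closed $B$ gives the upper bound with $I=\min(I_0,I_1)$.

*Lower bound.* We use the two-sided shift of Pfister [20]. Let $\phi$ be the profile $\Phi_0$ or $\Phi_1$ that attains $I(\rho)$, and let $\mathcal H=-\sum_e\cos\nabla_e\theta$. Then

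$$\mathcal H(\theta+\phi)+\mathcal H(\theta-\phi)-2\mathcal H(\theta)\le\sum_e(\nabla_e\phi)^2=2I(\rho)+o(1).$$

The event $\mathcal A=\{1-m^2\le\delta^2\}$ has probability tending to one. Its translates $\mathcal A\pm\phi$ have equal probability, by the symmetry $\theta\to-\theta$. The Cauchy–Schwarz inequality therefore gives

$$\mathbb P(\mathcal A+\phi)\ge\mathbb P(\mathcal A)\,e^{-(I(\rho)+o(1))/\tau}.$$

On $\mathcal A$ the spins lie within mean square distance $\delta$ of $\hat s_0$. Hence $|m-\rho|\le2\delta+o(1)$ on $\mathcal A+\phi$. This completes the proof of (c).

### B. Reduction to a Convex Model

For (a) and (b) we pass to a convex interaction, in the spirit of [7]. Set $\epsilon^4=\tau\ln L+\zeta+\sqrt\tau$, with $\zeta=0$ in part (a), so that $\epsilon\to0$. Define $V$ by $V(0)=V'(0)=0$ and $V''(t)=\cos\min(|t|,\epsilon)$. Let $\nu$ be the law of the real, zero-mean field with weight $\exp[-\tau^{-1}\sum_eV(\nabla_e\theta)]$.

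Give zero-mean fields the Euclidean norm $|f|^2=\sum_e(\nabla_ef)^2$, for which $h$ is a standard Gaussian vector. Gradients $D$ refer to this norm.

Caffarelli's theorem [21] says that the optimal transport map from $e^{-W_1}$ to $e^{-W_2}$ is $\sqrt{\beta/\alpha}$-Lipschitz if $D^2W_1\le\beta$ and $D^2W_2\ge\alpha>0$. Apply it in both directions between $h$ and $\theta/\sqrt\tau$. The derivative of the map is symmetric, and it lies between $1$ and $(\cos\epsilon)^{-1/2}$. So under $\nu$ we may write

$$\theta=\sqrt\tau\,\big(h+\eta(h)\big),\qquad\langle\eta\rangle=0,\qquad\eta\ \text{ is }\epsilon^2\text{-Lipschitz}. \tag{17}$$

For $p\ge2$, the Gaussian inequality [22] and its consequence through (17) read

$$\|F-\langle F\rangle\|_p\le C\sqrt p\,\big\||D_hF|\big\|_p,\qquad\|F-\langle F\rangle\|_p\le C\sqrt{p\tau}\,\big\||D_\theta F|\big\|_p . \tag{18}$$

In either model, the probability that some bond angle exceeds $\epsilon$ is at most $CNe^{-c\epsilon^2/\tau}$. For the full model this follows from (15), applied to the difference of two neighbouring spins. For $\nu$ it follows from (18).

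If no bond angle exceeds $\epsilon$, the full model has no vortices. Then $\theta=\text{const}+2\pi n\cdot r+\psi$, with $\psi$ periodic and of zero mean. The weight of the sector $n$ is $\mathcal Z(2\pi n)$, where

$$\mathcal Z(g)=\int d\psi\prod_e\mathbf 1\{|\nabla_e\psi+g_e/L|\le\epsilon\}\;e^{-V(\nabla_e\psi+g_e/L)/\tau}$$

and $g_e$ is the component of $g\in\mathbb R^2$ along $e$.

Now $\sum_e(\nabla_e\psi+g_e/L)^2=|\psi|^2+|g|^2$. So $\mathcal Z(g)\,e^{|g|^2\cos\epsilon/(2\tau)}$ is a marginal of a log-concave function, and is itself log-concave by Prékopa's theorem [23]. It is also even, so it is largest at $g=0$. The sectors $n\ne0$ therefore have total probability at most $Ce^{-c/\tau}$.

Given small bond angles and $n=0$, the two models coincide up to a global rotation. Their laws for $m$ thus differ in total variation by at most $Ce^{-c\epsilon^2/\tau}$. This is negligible against every power of $\tau$, and against $e^{-A\zeta/\tau}$ for every $A$. Since $0\le m\le1$, it suffices to prove (a) and (b) under $\nu$.

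### C. The Central Region and the Exponential Tail

Let $w^2=\sum_q|\hat\theta_q|^2$ be the squared interface width. Then $1-m^2\le N^{-1}\sum_r|s_r-1|^2\le w^2$. By (18),

$$\|w\|_p\le C\sqrt{\tau\ln L+p\tau}. \tag{19}$$

We first compare $w^2$ with its harmonic value. Put $W=w^2/\tau-\sum_q|\hat h_q|^2$ and $|f|_-^2=\sum_{q\ne0}|\hat f_q|^2/\mu_q$. From (17),

$$|D_hW|\le2|\eta|_-+2\epsilon^2|h+\eta|_- .$$

Each $\hat\eta_q$ is centred and $\epsilon^2\mu_q^{-1/2}$-Lipschitz. By (18) and Minkowski's inequality, $\||\eta|_-\|_p\le C\epsilon^2\sqrt{pg_2}$. Likewise $\||h|_-\|_p\le C\sqrt{pg_2}$. A further use of (18) gives

$$\big\|w^2-\langle w^2\rangle+2\tau Y_L\big\|_p=\tau\|W-\langle W\rangle\|_p\le C\epsilon^2p\tau . \tag{20}$$

Next we show that $X=m^2+w^2$ is almost constant, by applying (18) twice, as in [24]. On zero-mean fields $f$, its Hessian in $\theta$ is

$$D^2X[f,f]=2\Big|\frac1N\sum_rf_r(s_r-\hat s_0)\Big|^2+\frac1N\sum_ra_rf_r^2,\qquad a_r=2\big(1-\mathrm{Re}\,\overline{\hat s_0}\,s_r\big).$$

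The first form is positive, with trace $2\sum_{q\ne0}|\hat s_q|^2/\mu_q\le w^2$. It is also bounded by an absolute constant.

For the second, note that $0\le a_r\le4$ and that $a$ has spatial mean $2(1-m^2)$. Its squared Hilbert–Schmidt norm is

$$\sum_{q,q'\ne0}\frac{|\hat a_{q-q'}|^2}{\mu_q\mu_{q'}}\le g_2\,\frac1N\sum_ra_r^2\le8g_2w^2 .$$

Hence $\|D^2X\|_{\rm HS}\le Cw$.

Since $X$ is even in $\theta$, we have $\langle DX\rangle=0$. Applying (18) to each component of $DX$ gives $\langle|DX|^2\rangle\le C\tau\langle w^2\rangle$. Applying it to $|DX|$ then gives $\||DX|\|_p\le C\sqrt{p\tau}\,\|w\|_p$. One more application, with (19), yields

$$\|X-\langle X\rangle\|_p\le Cp\tau\sqrt{\tau\ln L+p\tau}. \tag{21}$$

Put $\bar m^2=\langle m^2\rangle$, which tends to one by (19). By (20) and (21),

$$m^2/\bar m^2=1+u,\qquad\|u-2\tau Y_L\|_p=o(p\tau)\quad\text{whenever }p\tau\to0 .$$

For $u\ge-1$ we have $|\sqrt{1+u}-1-u/2|\le u^2/2$, and here $\|u^2\|_p\le C(p\tau)^2$. The lemma of Section III B therefore applies. This completes the proof of Theorem 1. ∎

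## V. CONCLUSION

Read $\Phi_0(x)$ as the tangent angle of a planar rod of unit length. Then $\rho$ is the end-to-end distance, $I_0$ is the bending energy, and $-I_0'=16K^2$ is the compressive force. As $\rho\to1$ this force tends to Euler's critical load $4\pi^2$, which is the slope in (1).

The tail is exponential because a rod that has just buckled yields at almost constant force. Further compression stiffens it, until at $\rho=0$ it closes into the figure-eight elastica. By Theorem 2, the second spatial dimension offers nothing cheaper.

In the full model the rod can also form a loop, which is the cheaper option for $\rho<\rho_c$. The rate function then has a cusp at $\rho_c$ and a second local minimum at $\rho=0$. For fixed $0<\rho<1$, Theorem 1 gives

$$\tau\ln\mathbb P\big(m\le\rho\langle m\rangle\big)\to
\begin{cases}-I_0(\rho)&\text{in (H)},\\[2pt] -\min\{I_0(\rho),\,2\pi^2\}&\text{in (XY)}.\end{cases}$$

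The two models thus have different cumulative tails below $\rho\approx0.56$. The difference comes from winding and needs no vortices.

| $\rho$ | exponential, $4\pi^2(1-\rho)$ | harmonic model, $I_0$ | full model, $\min(I_0,I_1)$ |
|---|---|---|---|
| 1 | 0 | 0 | 0 |
| 0.56 | 17.4 | 19.7 | 19.7 |
| 0.414 | 23.1 | 27.5 | 27.5 |
| 0 | 39.5 | 56.2 | 19.7 |

TABLE 1. The rate functions, evaluated from standard tables of $K$ and $E$ [25].

The simulations of [10] place the transition at $0.2818/0.6899\approx0.408$ of the spontaneous magnetisation, close to $\rho_c$. This suggests that Theorem 2 also holds in three dimensions, but our proof uses an integrable structure special to two.

Parts (b) and (c) of Theorem 1 determine exponents and not prefactors. For the cosine interaction we have needed $\tau\ln L\to0$. We expect the same rate function without this condition, but have not proved it.

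## APPENDIX: THE ELLIPTIC FORMULAE

Over a period, $\mathrm{sn}^2$ has mean $(1-E/K)/k^2$ and $\mathrm{dn}^2$ has mean $E/K$ [25].

For the oscillating profile, $\cos\Phi_0=1-2k^2\mathrm{sn}^2$ and $\Phi_0'=8kK\,\mathrm{cn}$. For the winding profile, $\cos\Phi_1=2\,\mathrm{sn}^2-1$ and $\Phi_1'=4K\,\mathrm{dn}$. In both cases the sine has mean zero. Averaging gives (2) and (3).

Put $M=E-k'^2K$. The standard derivatives are

$$\frac{dK}{dk}=\frac M{kk'^2},\qquad\frac{dE}{dk}=\frac{E-K}k,\qquad\frac{dM}{dk}=kK .$$

Along (2), and indeed for all $0<k<1$, they give

$$\frac{dI_0}{dk}=\frac{32(M^2+k^2k'^2K^2)}{kk'^2}>0,\qquad\frac{d\rho}{dk}=-\frac1{16K^2}\frac{dI_0}{dk}<0 .$$

Hence $I_0'=-16K^2$, and $I_0$ is strictly convex. Since $16K^2=4\pi^2(1+k^2/2+\dots)$ and $1-\rho=k^2+O(k^4)$, we obtain (4). In particular $I_0(0)>4\pi^2$.

The mean of $\mathrm{sn}^2$ is the mean of $\sin^2t$ under the weight $(1-k^2\sin^2t)^{-1/2}$. It increases strictly with $k$, from $\frac12$ to 1. So (3) maps $0\le k<1$ bijectively onto $0\le\rho<1$.

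Applying (11) to the winding profile of magnetisation $\tilde\rho$ gives

$$I_1(\tilde\rho)\ge I_1(\rho)+4k^2K^2(\tilde\rho-\rho).$$

Thus $I_1$ is strictly increasing, from $2\pi^2$ to infinity. Since $I_0(0)>I_1(0)$ and $I_0(1)=0$, the two curves cross exactly once.
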